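\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathbf X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
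\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\ }
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\title{On Ahlswede--Khachatrian for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Complete Intersection Theorem of Ahlswede and Khachatrian says that the largest $t$-intersecting families of $k$-subsets of an $n$-set are Frankl families. We find the sharp threshold for this to remain true in the random $k$-graph $\cH_k(n,p)$, for every $t=t(n)$, whenever $(k-t)/n$ is bounded away from $0$ and $1/2$. The threshold is $D^{-1}\log(M/D)$, where $M$ is the size of a largest Frankl family and $D$ is the least number of its members that must be dropped to admit a new set. We also show that, in the same range, almost every $t$-intersecting family lies in a largest Frankl family.
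\end{abstract}

\section{Introduction}

Does a classical extremal theorem survive when its ground structure is replaced by a sparse random piece of itself, and if so, down to what density? For the Erd\H{o}s--Ko--Rado Theorem this was first asked by Balogh, Bohman and Mubayi \cite{BBM}. The present paper takes up the same question for the definitive form of that theorem, the Complete Intersection Theorem.

Let $1\le t\le k$ and $n>2k-t$, and write $\K=\binom{[n]}k$. A family is {\em $t$-intersecting} if any two of its members share at least $t$ points. A {\em center} is a set $T\sub[n]$ of size $t+2r$ with $0\le r\le k-t$, and its {\em Frankl family} is
\[
\F_T=\{A\in\K:|A\cap T|\ge t+r\}.
\]
Put $M=\max_T|\F_T|$, and call $T$, $r$ and $\F_T$ {\em optimal} if $|\F_T|=M$. Ahlswede and Khachatrian \cite{AK} proved that the largest $t$-intersecting subfamilies of $\K$ are the optimal Frankl families. Accordingly, say that $\cH\sub\K$ {\em satisfies AK} if each of its largest $t$-intersecting subfamilies is $\cH\cap\F_T$ for some optimal $T$. Let $\cH_k(n,p)$ contain each member of $\K$ independently with probability $p$.

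\begin{question}
For which $p$ does $\cH_k(n,p)$ satisfy AK w.h.p., that is, with probability tending to $1$ as $n\to\infty$?
\end{question}

Earlier work has concentrated on $t=1$. Following \cite{BBM}, Hamm and Kahn \cite{HK1} settled this case for $k$ up to about $\sqrt{(n\log n)/4}$ and conjectured a general answer. In \cite{HK2} they treated $n=2k+1$ with $p$ close to $1$. Gauy, H\`an and Oliveira \cite{GHO} found the asymptotic size of a largest intersecting subfamily for most $k$ and $p$. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} obtained the exact property for $k\le n/4$, at densities which for linear $k$ exceed the threshold by an exponential factor. They remark that their argument extends to larger $t$, again with the conclusion that $r=0$. We know of no result for the range in which the optimal $r$ is positive. (For the different problem in which the edges of the Kneser graph are sampled, see \cite{BKL}.)

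We allow any $t$, assuming only that, for some fixed $\zeta>0$,
\begin{equation}\label{range}
\zeta n\le k-t\le(1/2-\zeta)n.
\end{equation}
Here the optimal $r$ can be anything from $0$ to a positive fraction of $n$. Set
\[
D_r=\binom{t+r-1}{r}\binom{n-k-r-1}{k-t-r},\qquad D=\max_rD_r,\qquad p_0=\frac{\log(M/D)}{D}.
\]
Both $D$ and $M/D$ are exponentially large. Our main result is as follows.

\begin{thm}\label{MT}
Fix $\zeta,\eps>0$ and assume \eqref{range}.

\noindent{\rm (a)} If $p\ge(1+\eps)p_0$, then w.h.p. $\cH_k(n,p)$ satisfies AK.

\noindent{\rm (b)} If $1/D\le p\le(1-\eps)p_0$, then w.h.p. no largest $t$-intersecting subfamily of $\cH_k(n,p)$ lies in an optimal Frankl family.
\end{thm}

To see where $p_0$ comes from, note that just outside an optimal $\F_T$ there are $\Theta(M)$ sets, each of which is excluded by only $D$ members of $\F_T$. So about $pMe^{-pD}$ edges can be added to $\cH_k(n,p)\cap\F_T$ for free. For $t=1$ this is the obstruction singled out in \cite{HK1,HK2}. When $t$ is linear there are exponentially many optimal centers, and excluding the obstruction at all of them by a union bound would cost a constant factor. It turns out that only the center with the most edges matters.

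Most of our effort goes into the following deterministic statement.

\begin{thm}\label{stab}
Assume \eqref{range}. If $\F\sub\K$ has at least $(1-o(1))M$ members, and only $o(MD)$ pairs of them share fewer than $t$ points, then $|\F\sd\F_T|=o(M)$ for some center $T$.
\end{thm}

The order $MD$ is best possible, as the union of two optimal Frankl families with $|T\sd T'|=2$ shows. For fixed $t$ and no bad pairs at all, a sharper statement was proved by Ellis, Keller and Lifshitz \cite{EKL}. For $t=1$ with bad pairs allowed, see \cite{DT,FR}. Our arguments do not reach $k-t=o(n)$ or $k-t=n/2-o(n)$; in particular they do not cover the case treated in \cite{HK2}.

Section~\ref{Prelim} collects background and estimates. Section~\ref{Setting} derives Theorem~\ref{MT} from Theorem~\ref{stab} and two lemmas. These three statements are proved in Section~\ref{Main}, using tools developed in Section~\ref{Conf}. A short last section counts $t$-intersecting families.

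\section{Preliminaries}\label{Prelim}

\head{Usage.}
Put $d=k-t$, $\sigma=d/n$ and $t'=n-2k+t$, so that $n=2d+t+t'$. Complementation exchanges $t$ and $t'$, preserves $d,M,D$, and takes Frankl families to Frankl families. We therefore assume $k\le n/2$, whence $t'\ge\max\{t,\zeta n\}$.

Two members of $\K$ {\em conflict}, or are {\em neighbors}, if $|A\cap B|<t$; equivalently, $|A\sd B|>2d$. Let $e(\A,\B)$ be the number of conflicting pairs in $\A\times\B$, and $e(\F)=e(\F,\F)$. Logarithms are natural, $H(x)$ is the binary entropy function, and $H^*$ is the entropy of the distribution $(\sigma,\sigma,1-2\sigma)$. Note that $H(\sigma)<H^*<2H(\sigma)$.

Constants $c,C>0$, which may vary from line to line, and implied constants depend only on $\zeta$ and on any other quantities declared fixed. Asymptotic statements refer to an arbitrary sequence of instances with $n\to\infty$, and we pass to subsequences without comment.

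\head{Large deviations.}
We use the Chernoff--Hoeffding bounds freely, also for sampling without replacement \cite{Hoef}. We need one variant \cite{GLSS}. Let $Y$ be a sum of indicators that are functions of independent variables, each variable affecting at most $\Delta$ of the indicators. Then
\begin{equation}\label{readk}
\PP(Y\le\E Y/2)\le\exp[-\E Y/(8\Delta)].
\end{equation}

\head{Inclusion operators.}
For $a\le b\le N$, let $J$ take a function on $\binom{[N]}a$ to the function on $\binom{[N]}b$ obtained by averaging over subsets. Norms are with respect to uniform probability measures. On the $i$th eigenspace of the Johnson scheme, $J^*J$ has the well-known eigenvalue
\begin{equation}\label{eig}
\frac{(a)_i(N-b)_i}{(b)_i(N-a)_i}\le(a/b)^i.
\end{equation}

\begin{prop}\label{hyp}
For each $\gamma>0$ there is $\nu\in(1,2)$ such that $\|J\|_{\nu\to2}\le1$ whenever $\gamma N\le a\le N/2$ and $a\le(1-\gamma)b$.
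\end{prop}

\begin{proof}
Let $e^{-2\tau}=1-\gamma$. By the log-Sobolev inequality of Lee and Yau \cite{LY}, the Bernoulli--Laplace operator with eigenvalues $e^{-\tau i(N+1-i)/N}$ is a contraction from $L^\nu$ to $L^2$ for some $\nu=\nu(\gamma)<2$. By \eqref{eig} these eigenvalues dominate the corresponding singular values of $J$.
\end{proof}

\head{Shifting.}
The $(i,j)$-shift replaces $j$ by $i$ in each member of a family for which this gives a new $k$-set. A family is {\em shifted} if it is fixed by all such shifts with $i<j$; see \cite{Frankl}. For any $\ell$, applying the same shift to two families does not increase the number of cross pairs with $|A\sd B|\ge\ell$. Indeed, the contribution of two orbits of the transposition $(ij)$ can change only if each is half occupied, and then the shift selects the closer pair. In particular shifting does not increase $e(\A,\B)$.

\head{Spheres.}
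For $A\in\K$ and any $T\sub[n]$, put
\[
w_A(T)=2|A\cap T|-|T|=k-|A\sd T|,\qquad \cS(T,h)=\{A\in\K:w_A(T)=h\}.
\]
The {\em sides} are $T$ and $[n]\sm T$. Once $T$ is given, we always write $P=A\sd T$ and $Q=B\sd T$. For any $W\sub[n]$,
\begin{equation}\label{walk}
w_A(T\sd W)=w_A(T)+2|P\cap W|-|W|.
\end{equation}
For a center $T$ the {\em layers} are $\cL_j=\cS(T,t-2j)$, so $\F_T=\bigcup_{j\le0}\cL_j$. Let $m_0=t/(1-2\sigma)$; thus $m_0\asymp t$ and $m_0\le n/2$. Call $m$ {\em $u$-central} if $|m-m_0|\le u+\sqrt{ut}$.

\begin{prop}\label{sph}
{\rm (a)} $|\cS(T,h)|$ is at most $Ce^{-c(h-t)}M$ if $h\ge t$, and at most $C^{1+t-h}M$ if $h\le t$.

\noindent{\rm (b)} If $u\ge1$, $|h-t|\le u$ and $|\cS(T,h)|\ge e^{-u}M$, then $|T|$ is $O(u)$-central.

\noindent{\rm (c)} For any $W$, at most $C^{1+|h-t|}e^{-c|W|}M$ sets $A\in\cS(T,h)$ have $w_A(T\sd W)\ge h-\zeta|W|/2$.
\end{prop}

\begin{proof}
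Assume the sphere is nonempty. Let the sides have sizes $m_1=|T|$ and $m_2$. As $A$ ranges over the sphere, $P$ ranges over all sets with prescribed numbers $\sigma m_i+\xi_i$ of points on the two sides. Here $(1-2\sigma)m_1=h+2\xi_1$ and $\xi_1+\xi_2=t-h$. With $q=\sum\xi_i^2/(m_i+1)$, Stirling's formula gives
\begin{equation}\label{size}
|\cS(T,h)|=e^{nH(\sigma)}\Big(\frac\sigma{1-\sigma}\Big)^{h-t}\frac{e^{-\Theta(q)+O(1)}}{\sqrt{(m_1+1)(m_2+1)}}.
\end{equation}
Also $m_1\ge|h|$ and $m_2\ge|t'+h-t|$, so $(m_1+1)(m_2+1)\ge ctn/(1+(t-h)_+)$. Summing over $h\ge t$, and for the lower bound taking $h=t$ and $m_1=m_0+O(1)$, we get $M\asymp e^{nH(\sigma)}/\sqrt{tn}$. This proves (a), with an extra factor $e^{-cq}$.

In (b) it follows that $q=O(u)$, so $|m_1-m_0|=O(u+\sqrt{um_1})$, which suffices. For (c), the mean of $2|P\cap W|-|W|$ is at most $-2\zeta|W|+C\sqrt{q|W|}$. So either $q=\Omega(|W|)$ and the whole sphere is small enough, or the mean is at most $-\zeta|W|$ and Hoeffding's bound applies.
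\end{proof}

Similarly, the number of pairs of disjoint subsets of an $N$-set with feasible sizes $\sigma N+\xi$ and $\sigma N+\xi'$ is
\begin{equation}\label{tri}
e^{NH^*}\Big(\frac{1-2\sigma}\sigma\Big)^{\xi+\xi'}N^{-1}\exp[O(1+(\xi^2+\xi'^2)/N)].
\end{equation}

\head{Centers.}
Let $T$ be a center of size $t+2r$, and $f_r=|\F_T|$. The neighbors in $\F_T$ of a set $A\in\cL_1$ are the $B\in\cL_0$ with $P\cap Q=\emptyset$, and there are exactly $D_r$ of them. Comparing two nested centers gives
\begin{equation}\label{diff}
f_{r+1}-f_r=\binom{t+2r}r\binom{n-t-2r-2}{d-r}\Big(\frac{D_{r+1}}{D_r}-1\Big),\qquad
\frac{D_{r+1}}{D_r}=\frac{(t+r)(d-r)}{(r+1)(t'+d-r-1)}.
\end{equation}
So $f_{r+1}-f_r$ has the sign of
\begin{equation}\label{sign}
(t-1)(d-r)-(t'-1)(r+1).
\end{equation}
Hence $f_r$ is unimodal, there are one or two (consecutive) optimal values of $r$, and $D_r=D$ for these. Call $T$ {\em good} if $|\F_T|\ge(1-c_0)M$, where $c_0$ is a small constant.

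\begin{prop}\label{good}
We have $MD\asymp e^{nH^*}/(tn)$, so $D$ and $M/D$ are $e^{\Theta(n)}$. If $T$ is good, then:

\noindent{\rm (a)} $|T|$ is $O(1)$-central, $r=O(t-1)$, $d-r=\Omega(n)$, and $|\cL_0|\asymp|\cL_1|\asymp M$;

\noindent{\rm (b)} $D_r\asymp D$ and $1-D_r/D\asymp1-f_r/M$, the latter being $0$ or $\Omega(n^{-2})$;

\noindent{\rm (c)} $|\F_T\sm\F_{T'}|=\Omega(M)$ for every center $T'\ne T$.
\end{prop}

\begin{proof}
If $f_r\ge M/2$, then $|T|$ is $O(1)$-central by Proposition~\ref{sph}(a),(b). So $r=O(t)$ and $d-r=\Omega(n)$, and \eqref{size} and \eqref{tri} give $|\cL_0|\asymp|\cL_1|\asymp M$ and $|\cL_1|D_r\asymp e^{nH^*}/(tn)$. For such $r$, \eqref{diff} says that $(f_{r+1}-f_r)/M\asymp(D_{r+1}-D_r)/D$, and summing gives (b). If $t=1$, then $D_1/D_0\le1-c$, so good centers have $r=0$. This completes (a).

For (c), put $W=T\sd T'$ and take $A$ uniform in $\cL_0$. By (a), $P$ has density at most $1/2-c$ on each side. By Markov's inequality, $|P\cap W|<|W|/2$ with probability at least $2c$, and then $A\notin\F_{T'}$ by \eqref{walk}.
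\end{proof}

In particular, for good $T$ each member of $\cL_0$ has $O(D)$ neighbors in $\cL_1$.

\section{Setting up}\label{Setting}

Besides Theorem~\ref{stab} we need two deterministic facts.

\begin{lemma}\label{super}
If $\F\sub\K$ and $|\F|\ge n^2M$, then $e(\F)\ge n^{10}MD$.
\end{lemma}

Let $T$ be good, $\gamma\in(0,1/2]$ and $\B\sub\F_T$. The {\em closure} $[\B]$ consists of the $A\in\cL_1$ with at most $(1-\gamma)D_r$ neighbors in $\F_T\sm\B$, together with the $A\in\bigcup_{j\ge2}\cL_j$ with at most $D/\gamma$ such neighbors.

\begin{lemma}\label{expand}
For each fixed $\gamma$ there is $\beta_0>0$ such that $|[\B]|\le\gamma|\B|$ whenever $|\B|\le\beta_0M$.
\end{lemma}

In this section we assume these three statements and prove Theorem~\ref{MT}. The first step uses the algorithm of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{cont}
There is a collection of pairs $(\R,\cC)$ of disjoint subfamilies of $\K$ such that every $t$-intersecting $\I\sub\K$ satisfies $\R\sub\I\sub\R\cup\cC$ for one of them,
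\[
|\R|=O(M\log n/D),\qquad |\cC|\le2M,\qquad e(\cC)=o(MD),
\]
and $\sum_{(\R,\cC)}p^{|\R|}\le e^{o(pM)}$ for $p_0\le p\le1$.
\end{lemma}

\begin{proof}
Start with $\R=\emptyset$ and $\cC=\K$. Repeatedly remove from $\cC$ a set with the most neighbors in $\cC$, breaking ties by a fixed order. If this set is in $\I$, add it to $\R$ and remove its neighbors too. Stop when $|\cC|\le2M$ and all degrees in $\cC$ are less than $D/\log n$. The run is determined by the final $\R$.

While $|\cC|\ge n^2M$, Lemma~\ref{super} and averaging show that the maximum degree is at least $n^6D|\cC|/M$. So this first stage puts $O(M/(n^5D))$ sets in $\R$, and has $e^{o(M/D)}$ possible outcomes. While $|\cC|\ge2M$, Theorem~\ref{stab} and averaging give maximum degree $\Omega(D|\cC|/M)$. Thus the rest of the run adds at most $s=CM\log n/D$ sets, drawn from a known family of size at most $n^2M$. Finally,
\[
\sum_{i\le s}\binom{n^2M}ip^i\le(s+1)(en^2pM/s)^s=e^{o(pM)},
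\]
since $pM/s=\Omega(n/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}(a)]
Write $\X=\cH_k(n,p)$ and assume $\eps\le1$. Note that $pD=\Omega(n)$. Fix $\omega$ small in terms of $\eps$, and then $\gamma$ small in terms of $\omega$ and $\zeta$. Let $\T$ be the set of good centers with $D_r\ge(1-\gamma)D$.

By Chernoff's bound, w.h.p. every $|\X\cap\F_T|$ is within $pM/n^3$ of its mean. By Lemma~\ref{cont} and a union bound, w.h.p. the sizes of $\X\cap\cC$ and $\X\cap(\cC\sm\F_T)$ are within $o(pM)$ of their means, for all $T$ and all pairs with $\R\sub\X$. Assume these events hold, and let $\I$ be a largest $t$-intersecting subfamily of $\X$. Then $|\I|\ge(1-o(1))pM$, so the corresponding $\cC$ has size at least $(1-o(1))M$. Theorem~\ref{stab} and Proposition~\ref{good}(b) give $T\in\T$ for which $\A=\I\sm\F_T$ has size $o(pM)$. If $\A=\emptyset$, then $\I=\X\cap\F_T$, and $T$ is optimal by Proposition~\ref{good}(b). It remains to show that $\A\neq\emptyset$ is unlikely.

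\head{Certificates.}
As in Sapozhenko's method \cite{Sap,HK2}, we describe $\A$ through a few of its members. A {\em certificate} for $T$ is a nonempty sequence $\mathbf A=(A_1,\ldots,A_s)$ in $\K\sm\F_T$ with $A_i\notin[\B_{i-1}]$ for all $i$, where $\B_i$ is the set of neighbors of $A_1,\ldots,A_i$ in $\F_T$. Write $\B=\B_s$ and $b=|\B|$. The $A_i$ are distinct and lie in $[\B]$. If $s_1$ of them are in $\cL_1$, then
\begin{equation}\label{bsize}
b\ge(1-2\gamma)Ds_1+(s-s_1)D/\gamma.
\end{equation}
Now $p|\cL_1|\le CpD\,e^{pD/(1+\eps)}$, so $p|\cL_1|e^{-(1-\eps/3)pD}$ and $2^ne^{-pD/(2\gamma)}$ both tend to $0$. Summing a geometric series, we get, uniformly in $T\in\T$,
\begin{equation}\label{sum}
\sum_{\mathbf A}p^se^{-(1-\eps/4)pb}=o(1).
\end{equation}

Since $[\emptyset]=\emptyset$, a nonempty $\A$ contains a certificate, and a maximal one has $\A\sub[\B]$. As $\I$ misses $\B$ and $|\I|\ge|\X\cap\F_T|$,
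\[
|\X\cap\B|\le|\A|\le|\X\cap[\B]|.
\]
Recalling that $|\A|=o(pM)$, we see that the following event $E_{T,\mathbf A}$ occurs: all $A_i$ are in $\X$, and either $|\X\cap\B|\le\omega pb$, or $b\le\beta_0M$ and $|\X\cap[\B]|\ge\omega pb$. Since $s=o(pb)$, Lemma~\ref{expand} and Chernoff's bounds give
\[
\PP(E_{T,\mathbf A})\le p^s\big(e^{-(1-\omega\log(e/\omega))pb}+(2e\gamma/\omega)^{\omega pb/2}\big)\le2p^se^{-(1-\eps/8)pb}.
\]
By \eqref{sum}, the events with $pb\ge n^2$ have total probability $o(1)$, even when summed over $T$.

Call the other certificates {\em small}. If there are any, then $pD\le2n^2$. They have $s=O(n)$, so there are $e^{O(n^2)}$ of them in all. For each, $\X$ has more than $n^3$ members in $\B\cup[\B]$ with probability at most $e^{-n^3}$. So we may assume $|\A|\le n^3$. Then $T$ is {\em $n^3$-leading}, meaning that $|\X\cap\F_T|\ge|\X\cap\F_{T'}|-n^3$ for all $T'\in\T$.

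\head{Leaders.}
Let $q_T$ be the probability that $T$ is $3n^3$-leading. Resampling $\X$ on $\B\cup[\B]$ gives a copy of $\X$ independent of $E_{T,\mathbf A}$. So for small $\mathbf A$,
\[
\PP(E_{T,\mathbf A}\text{ holds and $T$ is $n^3$-leading})\le\PP(E_{T,\mathbf A})\,q_T+2e^{-n^3}.
\]
By \eqref{sum} it now suffices to show that $\sum_{T\in\T}q_T=O(1)$.

Given $T$, form $\X^+$ by adding to $\X$ each member of $\F_T$ with probability $p'=n^4/M$. By Proposition~\ref{good}(c), with probability at least $1-e^{-n^2}$ this adds more than $3n^3$ new sets to every $\F_T\sm\F_{T'}$ with $T'\ne T$. So with probability at least $q_T-e^{-n^2}$, the center $T$ is the unique maximizer of $|\X^+\cap\F_{T'}|$ over $T'\in\T$.

At an outcome with $Y$ members in $\F_T$, the likelihood ratio of $\X^+$ to $\X$ is
\[
(1+p'(1-p)/p)^Y(1-p')^{|\F_T|-Y}\le\exp[p'(Y-p|\F_T|)/p].
\]
This is at most $e$ unless $Y>p|\F_T|+pM/n^4$, which for $\X^+$ has probability at most $e^{-n^2}$. Therefore
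\[
q_T\le e\,\PP(T\text{ is the unique maximizer for }\X)+2e^{-n^2},
\]
and the events on the right are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}(b)]
For optimal $T$, let $Y$ count the $A\in\cL_1$ with no neighbor in $\X\cap\cL_0$. Then $\E Y=|\cL_1|(1-p)^D=\Omega(D(M/D)^\eps)$, and \eqref{readk} applies with $\Delta=O(D)$. Now expose $\X\cap\cL_1$ and use $p\ge1/D$. With probability $1-\exp[-\Omega((M/D)^\eps)]$, one of these sets is in $\X$ and can be added to $\X\cap\F_T$. Since there are at most $2^n$ centers, w.h.p. this happens for every optimal $T$.
\end{proof}

\section{Finding conflicts}\label{Conf}

We need two ways of producing many conflicts. The first is accurate up to constant factors, but applies only near the boundary of a Frankl family. The second applies everywhere, but loses factors $e^{o(n)}$.

Throughout this section $T=[m]$, and each side is ordered by distance from the cut between $m$ and $m+1$. A family is {\em $T$-shifted} if it is fixed by the shifts with $i<j$ on the same side. Equivalently, it is closed under moving a point of $P$ to an earlier vacant position on its side. A {\em window} is a union of initial segments of the two sides; there are at most $w+1$ windows of size $w$.

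\head{Cores.}
For $A\in\cS(T,h)$ and $B\in\cS(T,h')$ we have $|A\cap B|=(h+h')/2+|P\cap Q|$. Maximizing over windows, define
\[
\iota(A,B)=\tfrac12\max_W\big(w_A(T\sd W)+w_B(T\sd W)\big)=\tfrac12(h+h')+\max_W\big(|P\cap W|+|Q\cap W|-|W|\big).
\]
Thus $\iota(A,B)\le|A\cap B|$.

\begin{lemma}\label{core}
There are $c_1,C>0$ with the following property. Let $1\le u\le c_1n$ and let $m$ be $u$-central. To each $T$-shifted $\A\sub\cS(T,h)$ with $|h-t|\le u$ one can assign a {\em core} $\A^u\sub\A$, with $|\A\sm\A^u|\le e^{-u}M$, so that for any two such families and any integer $s\in[0,u]$: if $\iota(A,B)<t-s$ for some $A\in\A^u$ and $B\in\B^u$, then
\[
e(\A,\B)\ge e^{-Cu}(n/u)^sMD.
\]
\end{lemma}

The proof rests on the next lemma. It is in the spirit of Lifshitz's robust sharp threshold theorems \cite{Lif}, but we prove it by a deletion process like that of Johansson, Kahn and Vu \cite{JKV}.

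\begin{lemma}\label{del}
There is $C_1$ such that the following holds for $\kappa\ge1$. Let $N_i$ be one or two disjoint ordered sets, and $a_i\le(1-\zeta)|N_i|/2$. Let $\cP\sub\prod\binom{N_i}{a_i}$ have density at least $e^{-\kappa}$ and be closed under moving a point to an earlier vacancy in the same $N_i$. Let $I$ be a union of initial segments $I_i\sub N_i$ with $|I_i|\ge C_1\kappa$ and $|N_i\sm I_i|$ even, and let $U$ consist of a uniformly random half of each $N_i\sm I_i$. Then with probability at least $2/3$, $\cP$ has density at least $e^{-C_1\kappa}$ among the members of the product contained in $I\cup U$.
\end{lemma}

\begin{proof}
Put $K=3e^{2/\zeta^2}$ and $C_1=4K/\zeta^2$. Starting from $R=\bigcup N_i$, delete random points of the sets $N_i\sm I_i$, one at a time, until $R=I\cup U$. Let $e^{-\Phi}$ be the density of $\cP$ among the members of the product contained in $R$, and stop early if $\Phi>K\kappa$.

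Consider a step in $R_i=R\cap N_i$. For $x\in R_i$ let $p_x$ be the fraction of surviving members of $\cP$ that contain $x$. The average of the $p_x$ is $\bar p=a_i/|R_i|\le1-\zeta$. We claim that
\begin{equation}\label{lev1}
\sum_{x\in R_i}(p_x-\bar p)^2\le\Phi.
\end{equation}
Indeed, if the numbers $\theta_x$ all have the same sign and $P$ is a uniform $a_i$-subset of $R_i$, then negative association and Hoeffding's lemma give $\E\exp\sum\theta_x(1_{x\in P}-\bar p)\le\exp\sum\theta_x^2/8$. By Jensen's inequality, $\sum\theta_x(p_x-\bar p)\le\Phi+\sum\theta_x^2/8$. Taking $\theta_x=4\max\{p_x-\bar p,0\}$ and then $\theta_x=4\min\{p_x-\bar p,0\}$ gives \eqref{lev1}.

Deleting $x$ adds $-\log(1-y_x)$ to $\Phi$, where $y_x=(p_x-\bar p)/(1-\bar p)$. By the closure assumption, $p_x$ is nonincreasing in $x$. So on $R_i\sm I_i$ the $y_x$ have nonpositive average, and $y_x\le\zeta^{-1}\sqrt{\Phi/|I_i|}\le1/2$. As $-\log(1-y)\le y+y^2$ for $y\le1/2$, the expected increase in $\Phi$ is at most $2\Phi/(\zeta^2|N_i\sm I_i|)$. There are $|N_i\sm I_i|/2$ steps in $N_i$, so the final $\Phi$ has expectation at most $e^{2/\zeta^2}\kappa$. Markov's inequality finishes the proof.
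\end{proof}

\begin{proof}[Proof of Lemma~\ref{core}]
Choose constants $L_1,L_2,L_3,1/c_1$, each large in terms of $\zeta$ and its predecessors. Call a side {\em long} if it has at least $L_3u$ points. The right side is long, and if $T$ is long then $m\asymp t$. In the notation of \eqref{size} we have $\xi_i=O(u+\sqrt{ut})$, so on a long side the density of $P$ is within $\zeta/10$ of $\sigma$.

Let $V$ consist of the first $\lceil L_2u\rceil$ points of each long side, together with all of $T$ if $T$ is not long. Let $N_i$ be what remains of the long sides. The sets of the sphere with a given $P\cap V$ form a {\em fiber}, which is a product of slices of the $N_i$. Put $A\in\A$ in $\A^u$ if

(i) $\A$ has density at least $e^{-L_1u}$ in the fiber of $A$, and

(ii) on each long side, $P$ occupies at most a $(1-\zeta)/2$ fraction of the part of $V$ on that side.

\noindent This discards at most $(e^{-L_1u}+2e^{-cL_2u})|\cS(T,h)|\le e^{-u}M$ sets.

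Let $A,B$ be as in the statement. Apply Lemma~\ref{del}, with $\kappa=L_1u$ and $|I_i|\le C_1\kappa+2$, to the part of $\A$ in the fiber of $A$ using $U$, and to the part of $\B$ in the fiber of $B$ using the complementary halves $U'$. Both conclusions hold with probability at least $1/3$. Now choose $P\sub V\cup I\cup U$ and $Q\sub V\cup I\cup U'$ uniformly in the two fibers. With probability $e^{-O(u)}$ they correspond to a pair in $\A\times\B$. Given their traces on $I$, their parts outside $V\cup I$ form a uniformly random disjoint pair with prescribed sizes on each long side. By \eqref{tri} there are at least $e^{nH^*-O(u)}/(tn)$ such pairs. So the two fibers contain at least $e^{-O(u)}MD$ pairs from $\A\times\B$ for which $P\cap Q\sub V\cup I$.

Next we modify each of these pairs inside $V\cup I$, one side at a time. List in order the points that lie in both or neither of $P,Q$. Whenever a ``neither'' is immediately followed in this list by a ``both'', move the point of $P$ from the second position to the first. This preserves the maximum of $|P\cap W|+|Q\cap W|-|W|$ over initial segments $W\sub V\cup I$ of the side, and when no move remains, this maximum is the number of common points on the side. By (ii), and since $L_2$ is large, the maximum was attained inside $V$. So we have reached a pair in $\A\times\B$ with intersection at most $\iota(A,B)$. This map is $e^{O(u)}$-to-one.

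Finally, on the right side beyond $V\cup I$, the sets $P,Q$ are disjoint and have $\Omega(n)$ points each. There choose $s$ disjoint pairs of points, each with one point of $P$ and one of $Q$, and move the later point of each pair onto the earlier. The resulting sets conflict. There are at least $(cn)^{2s}/s!$ choices, and each result arises at most $(2n)^s$ times. So we gain a factor $e^{-O(u)}(n/u)^s$.
\end{proof}

\head{Profiles.}
Cut the sides into $O(\sqrt n)$ intervals of length $O(\sqrt n)$, called {\em blocks}. A {\em profile} is a function $x:[n]\to[0,1]$ that is constant on blocks, viewed as a random variable by choosing a uniform point. The profile of a set $A$ records the densities of $P$ in the blocks. Sets have only $e^{o(n)}$ different profiles, and each such $x$ is shared by $\exp[n\E H(x)+o(n)]$ sets.

A {\em coupling} of $x$ and $y$ assigns to each block a distribution on $\{0,1\}^2$ with means $x$ and $y$. Its {\em entropy} is the average entropy of these distributions, and its {\em distance} is the average probability that the two bits differ.

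A $T$-shifted $\A\sub\K$ {\em admits} $x$ if some $A\in\A$ has $|P\cap W|\le\sum_{i\in W}x(i)+o(n)$ for each initial segment $W$ of a side, with equality up to $o(n)$ when $W$ is a whole side. In that case, any subset of $[n]$ whose block densities are within $o(1)$ of $x$ in $L^1$ can be turned into $A'\sd T$, for some $A'\in\A$, by $o(n)$ changes: on each side, correct its size, and then move its last $o(n)$ points to the first vacancies. Counting pairs of sets with given joint densities in the blocks, we conclude the following. If $\A,\B$ admit $x,y$, and these have a coupling with entropy $\mathsf h$ and distance at least $2\sigma+\Omega(1)$, then
\begin{equation}\label{types}
e(\A,\B)\ge e^{n\mathsf h-o(n)}.
\end{equation}

The next lemma supplies couplings. Convexity statements of this kind were conjectured in \cite{OPS} and proved by Yu \cite{Yu}; we give a direct proof of what we need.

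\begin{lemma}\label{couple}
For each $\alpha>0$ there is $\delta>0$ such that the following holds. Let $x$ be a random variable with finitely many values in $[0,1]$ and $\E H(x)\ge H(\sigma)-\delta$. Suppose that either

{\rm (i)} $y=x$ and $\E|\min\{x,1-x\}-\sigma|\ge\alpha$, or\qquad {\rm (ii)} $y\equiv\sigma$ and $\E|x-\sigma|\ge\alpha$.

\noindent Then $x,y$ have a coupling, depending only on the value of $x$, with entropy at least $H^*+\delta$ and distance at least $2\sigma+\delta$.
\end{lemma}

\begin{proof}
For $\lambda,x,y\in[0,1]$, let $\phi_\lambda(x,y)$ be the maximum of
\[
(1-\lambda)(H(\pi)-H^*)+\lambda(\pi_{01}+\pi_{10}-2\sigma)
\]
over distributions $\pi$ on $\{0,1\}^2$ with means $x,y$. This is jointly continuous in $\lambda,x,y,\sigma$. By the minimax theorem and weak compactness, it suffices to show that $\E\phi_\lambda(x,y)>0$ for each $\lambda$ and each random variable $x$ satisfying $\E H(x)\ge H(\sigma)$ and (i) or (ii). Put $z=\min\{x,1-x\}$. By concavity of $H$ we have $\E z\ge\sigma$, with equality only if $z\equiv\sigma$.

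Suppose $\lambda=1$. In case (i), $\phi_1=2(z-\sigma)$. In case (ii), $\phi_1\ge z-\sigma$, with strict inequality when $x>1/2$. Either way $\E\phi_1>0$.

Suppose $\lambda<1$. Then $\phi_\lambda(\sigma,\sigma)>0$, since the distribution with $\pi_{11}=0$ gives the value $0$ and entropy has infinite slope there. Pass to $\pm1$ variables with means $a=1-2x$ and $b=1-2y$. Up to an increasing affine map, $\phi_\lambda$ is
\[
\Phi(a,b)=\inf_{\xi_1,\xi_2}\{\log Z(\xi_1,\xi_2)-a\xi_1-b\xi_2\},\qquad Z=\sum_{s_1,s_2=\pm1}e^{\xi_1s_1+\xi_2s_2-\Lambda s_1s_2},
\]
for some $\Lambda\ge0$. Since $Z(|\xi_1|,|\xi_2|)\le Z(\xi_1,\xi_2)$, we have $\Phi(a,b)\ge\Phi(|a|,|b|)$, so we may replace $x$ by $z$. For the same reason, when $a,b\in(0,1)$ the unique minimizer has $\xi_1,\xi_2\ge0$. It satisfies
\[
\artanh a=\xi_1-f(\xi_2),\qquad\artanh b=\xi_2-f(\xi_1),\qquad f(\xi)=\tfrac12\log\frac{\cosh(\xi+\Lambda)}{\cosh(\xi-\Lambda)}.
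\]
On $[0,\infty)$ the function $f$ is nonnegative, nondecreasing and concave. Thus $\artanh a=\xi_1-g(\xi_1)$, where $g=f$ in case (i) and $g(\xi)=f(\artanh b+f(\xi))$ in case (ii). In both cases $g$ is nonnegative and concave, so $g(\xi)/\xi$ is nonincreasing.

As a function of $a$ alone, $\Phi$ is concave, with derivative $-2\xi_1$ in case (i) and $-\xi_1$ in case (ii). So $\xi_1$ is nondecreasing in $a$. Since $dH(x)/da=-\artanh a$, the derivative of $\Phi$ with respect to $H(x)$ is a constant multiple of $(1-g(\xi_1)/\xi_1)^{-1}$. This is positive and nonincreasing in $a$. Hence $\phi_\lambda$ is an increasing convex function of $H(x)$, and Jensen's inequality gives $\E\phi_\lambda\ge\phi_\lambda(\sigma,\sigma)>0$.
\end{proof}

\begin{cor}\label{rough}
Fix $c>0$. If $\F$ is shifted and $e(\F)\le n^{10}MD$, then all but $M/n^2$ members of $\F$ satisfy $w_A([\lfloor m_0\rfloor])\ge t-cn$.
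\end{cor}

\begin{proof}
Use profiles with $T=\emptyset$. If the claim fails, some exceptional $A$ has a profile $x$ with $\E H(x)\ge H(\sigma)-o(1)$. By \eqref{types} and Lemma~\ref{couple}(i), every profile with this much entropy that $\F$ admits is within $o(1)$, in $L^1$, of a function with values in $\{\sigma,1-\sigma\}$.

Let $y$ be $1-\sigma$ on the blocks up to $m_0$ and $\sigma$ on the others. Then $\E y=k/n+o(1)$. As $x$ is nearly two-valued and has mean $k/n$, its partial sums exceed those of $y$ by at most $o(n)$. So $\F$ admits $(x+y)/2$, which by concavity of $H$ must also be nearly two-valued. This forces $\E|x-y|=o(1)$, whence $w_A([\lfloor m_0\rfloor])=t+o(n)$, a contradiction.
\end{proof}

\section{Main points}\label{Main}

The argument has three phases. The first proves Lemma~\ref{expand}. Hypercontractivity handles the first few layers, but the layers grow exponentially, so the later ones need the tools of Section~\ref{Conf}. The second phase shows that a large shifted family with few conflicts is nearly $t$-intersecting, and gives Lemma~\ref{super} on the way. The third proves Theorem~\ref{stab}.

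\head{First phase: closures.}

\begin{lemma}\label{middle}
There is $\alpha>0$ such that for each $K\ge1$ there are $v_0,c_2>0$ with the following property. Let $v_0\le v\le c_2n$ and $|h-t|\le\alpha v$. Suppose that $\cG\sub\cS(T,h)$ and $\A\sub\cS(T,t-v)$ satisfy
\[
|\cG|=(1-\beta)|\cS(T,h)|\ge e^{-\alpha v}M,\qquad e(\A,\cG)\le e^{Kv}MD.
\]
Then $|\A|\le(\beta e^{-\alpha v}+e^{-Kv})M$.
\end{lemma}

\begin{proof}
We may assume that $T=[m]$, that both families are $T$-shifted, and that $\A\ne\emptyset$. Then $v\le t+m$, and $m$ is $O(\alpha v)$-central by Proposition~\ref{sph}(b). So for small $\alpha$ we have $v\le C_0t$, with $C_0$ depending only on $\zeta$. Let $\theta=\min\{\zeta/100,1/(10C_0)\}$, and take $\alpha$ small in terms of $\theta$. Put $u=2Kv$ and $s=\lceil\theta v\rceil$, noting that $s<t$. For small $c_2$, Lemma~\ref{core} gives
\begin{equation}\label{iota}
\iota(A,B)\ge t-s\quad\text{for all }A\in\A^u,\ B\in\cG^u.
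\end{equation}

Call $B\in\cS(T,h)$ {\em low on} a window $W$ if
\[
w_B(T\sd W')\le t+\theta v-\zeta|W'|/2\quad\text{for all windows }W'\sub W,
\]
and {\em low} if it is low on $[n]$. A violation requires $|W'|\ge\theta v/3$. So by Proposition~\ref{sph}(c), at most $e^{-\alpha v}M/4$ members of the sphere are not low. Hence most of the sphere is low, and so is some member of $\cG^u$.

Call a window $W$ {\em high} for $A\in\cS(T,t-v)$ if
\[
w_A(T\sd W)\ge t-5\theta v+\zeta|W|/2,
\]
and let $\cH$ be the set of $A$ that have a high window. By \eqref{iota} with a low $B$, we have $\A^u\sub\cH$. A high window has $|W|\ge v/2$, and so $w_A(T\sd W)\ge t+\zeta|W|/4$. Summing Proposition~\ref{sph}(a) over $W$ gives $|\cH|\le e^{-\alpha v}M/2$.

It remains to gain the factor $\beta$. For $A\in\cH$, grow a window one point at a time, exhausting $T$ first, until it contains a high window. Partition $\cH$ into classes according to the final window $W$ and the trace $P\cap W$. Each class consists of all members of $\cS(T,t-v)$ with that trace.

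Take $A$ uniform in one class, and generate $B\in\cS(T,h)$ as follows. Choose $Q\cap W$, independently of $A$, with its distribution under the uniform measure on $\cS(T,h)$. On each side, choose the rest of $Q$ uniformly among the sets of the required size that meet $P$ as little as possible. By symmetry $B$ is uniform. We claim that
\begin{equation}\label{lowclaim}
\text{if $B$ is low on $W$, then $\iota(A,B)<t-s$.}
\end{equation}
On each side beyond $W$, the sets $P,Q$ are either disjoint or cover everything. So some window attaining $\iota(A,B)$ has each of its two parts either inside $W$ or equal to a whole side. The whole right side contributes a negative amount, so the right part is inside $W$. By the order of growth, the window is then either $T$ or contained in $W$. In the first case $\iota(A,B)=0$. In the second, our stopping rule gives $2\iota(A,B)\le2t-4\theta v+1$. This proves \eqref{lowclaim}.

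The event that $B$ is low on $W$ is independent of $A$, so \eqref{iota} and \eqref{lowclaim} give
\[
\tfrac12\PP(A\in\A^u)\le\PP(B\notin\cG^u)\le\beta+e^{-u+\alpha v}.
\]
Summing over the classes, $|\A|\le e^{-u}M+2(\beta+e^{-u+\alpha v})|\cH|$, which is enough.
\end{proof}

\begin{lemma}\label{remote}
Fix $c>0$. Let $T$ be good, $j\ge cn$, $\B\sub\F_T$ and $|\B|\le|\cL_0|/2$. If each member of $\A\sub\cL_j$ has at most $nD$ neighbors in $\cG=\F_T\sm\B$, then $|\A|\le|\B|/n^2$.
\end{lemma}

\begin{proof}
Suppose not. Shrinking $\A$ if necessary, assume $|\A|\le M$. Take $T=[m]$ and make $\A,\cG$ $T$-shifted; we still have
\begin{equation}\label{few}
e(\A,\cG)\le nD|\A|.
\end{equation}
As $j\le t+r$, we have $t=\Omega(n)$, and after decreasing $c$ we may assume $cn\le t/3$.

Let $x$ be the most popular profile in $\A$, so $|\A|$ and $|\B|$ are at most $\exp[n\E H(x)+o(n)]$. Since $\cG$ contains half of $\cL_0$, it admits the constant profile $\sigma$. It also admits any profile $y$ with $\E H(y)\ge\E H(x)+\Omega(1)$ whose sums over the sides agree, up to $o(n)$, with those of a member of $\F_T$: after rounding, $y$ is shared by more than $|\B|$ members of $\F_T$.

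We specify a coupling by a {\em channel}, that is, by the law of the second bit given the first. Its {\em conditional entropy} is its entropy minus $\E H(x)$. By \eqref{types}, we contradict \eqref{few} if we couple $x$ with such a $y$ so that
\begin{equation}\label{goal}
\text{distance}\ge2\sigma+\Omega(1),\qquad\text{conditional entropy}\ge H^*-H(\sigma)+\Omega(1).
\end{equation}
Let $\bar x$ be obtained by averaging $x$ over each side. A channel that depends only on the side has the same distance and conditional entropy on the inputs $x$ and $\bar x$. If its outputs are $y$ and $\bar y$, the data processing inequality gives
\begin{equation}\label{dpi}
\E H(\bar y)-\E H(y)\le\E H(\bar x)-\E H(x).
\end{equation}
Note that $\E x=\E\bar x\ge\sigma+2c$. Let $\delta$ be given by Lemma~\ref{couple} with $\alpha=c$.

{\em Case 1: $\E H(x)\ge H(\sigma)-\delta$.} Lemma~\ref{couple}(ii) and \eqref{types} give $e(\A,\cG)\ge e^{\Omega(n)}MD$, contrary to \eqref{few}.

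{\em Case 2: $\E H(x)<H(\sigma)-\delta\le\E H(\bar x)$.} Choose $\lambda$ with $\lambda\E H(\bar x)+(1-\lambda)\E H(x)=H(\sigma)-\delta$. Apply Lemma~\ref{couple}(ii) to the variable that equals $\bar x$ with probability $\lambda$ and $x$ otherwise. This gives a channel $\Gamma$ for $\bar x$, depending only on the side, and a channel $\Gamma'$ for $x$, both with output $\sigma$. Apply $\lambda\Gamma+(1-\lambda)\Gamma'$ to $x$. Distance is linear in the channel and conditional entropy is concave, so \eqref{goal} holds. The output $y$ has mean $\sigma$ on each side, and by concavity and \eqref{dpi},
\[
\E H(y)\ge H(\sigma)-\lambda(\E H(\bar x)-\E H(x))=\E H(x)+\delta.
\]

{\em Case 3: $\E H(\bar x)<H(\sigma)-\delta$.} The entropy of the averaged profile of $\cL_i$ is concave in $i$. It is $H(\sigma)+o(1)$ at $i=0$, and is largest when $A$ has density $k/n$ on both sides, which happens at some $i\ge t/2$. So it equals $H(\sigma)-\delta/2+o(1)$ at some $i\in[cn,j]$. By Lemma~\ref{couple}(ii), each member of this $\cL_i$ is at distance at least $(2\sigma+\delta/2)n$ from at least $e^{\delta n}D$ members of $\F_T$. The same then holds for $\cL_j$, since shifts from $[n]\sm T$ to $T$ fix $\F_T$ and carry a member of $\cL_j$ to $\cL_i$.

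Let $\sT,\sA$ indicate whether a uniform point lies in $T$ and in a given member of $\cL_j$. Choose a third random bit $\sB$ to maximize $H(\sB\mid\sA,\sT)$ subject to
\[
\E\sB=k/n,\qquad\PP(\sA\ne\sB)\ge2\sigma+\delta/2,\qquad\PP(\sB\ne\sT)\le\sigma.
\]
By the preceding paragraph this gives a channel, depending only on the side, that satisfies \eqref{goal}. By \eqref{dpi} it remains to show that $H(\sB\mid\sT)\ge H(\sA\mid\sT)+\Omega(1)$. If the last constraint is tight, this holds because $H(\sB\mid\sT)=H(\sigma)+o(1)$.

Otherwise $\sB$ and $\sT$ are independent given $\sA$. For if not, moving the channel slightly toward the law of $\sB$ given $\sA$ alone would increase the objective and preserve the constraints. As $H(\sA)=H(\sB)$, the difference $H(\sB\mid\sT)-H(\sA\mid\sT)$ is then the conditional mutual information $I(\sA;\sT\mid\sB)$. Suppose this tends to $0$, and pass to a limiting law. There $\PP(\sT=1\mid\sA,\sB)$ is a function of $\sA$ alone and also of $\sB$ alone. Since $H(\sA)>0$ and $H(\sB\mid\sA)>0$, the pair $(\sA,\sB)$ takes at least three values, so this function is constant. Thus $\E H(\bar x)=H(\sA\mid\sT)=H(k/n)+o(1)\ge H(\sigma)-o(1)$, a contradiction.
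\end{proof}

\begin{proof}[Proof of Lemma~\ref{expand}]
Put $\beta=|\B|/|\cL_0|$ and $\A_j=[\B]\cap\cL_j$. We may assume $j\le t+r$, as the other layers are empty.

First let $j\le c_3n$, where $c_3$ is a small constant, and put $s=\min\{j,t\}-1$. Call $B\in\cL_0$ a {\em special} neighbor of $A\in\cL_j$ if $P\cap Q$ has $(j-t)_+$ points in $T$ and $s$ points outside $T$; then $|A\cap B|=t-1$. For $j=1$ all $D_r$ neighbors in $\F_T$ are special. For $j\ge2$ we have $s\ge\max\{1,cj\}$, since $r=O(t-1)$. Comparing binomial coefficients with those in $D_r$ (and using $|T|=O(j)$ if $j>t/2$), we find at least $e^{-O(j)}(n/s)^sD\ge\sqrt nD$ special neighbors. In both cases, each $A\in\A_j$ has at least a $\gamma$ fraction of its special neighbors in $\B$.

Averaging over special neighbors is a tensor product of two operators, one for each side. We claim that each has $\nu\to2$ norm at most $C^j$, for some constant $\nu<2$. On $T$ this is trivial if $t=O(j)$, since then $|T|=O(j)$, and otherwise it is Proposition~\ref{hyp}. Outside $T$, choose $d-r-s$ random points outside $P$, and then add $s$ further random points of that side. With probability at least $c^s$ the added points all lie in $P$. So our operator is dominated by $C^s$ times an inclusion operator composed with a contraction of $L^\nu$, and Proposition~\ref{hyp} applies again. These norms multiply under tensor products, and $|\cL_j|\le C^jM$, so
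\[
|\A_j|\le\gamma^{-2}C^j\beta^{2/\nu}M.
\]
Hence for a small constant $c_4$, the layers with $j\le\min\{c_3n,c_4\log(1/\beta)\}$ contribute at most $C\gamma^{-2}\beta^{1+c}M$.

For $c_4\log(1/\beta)<j\le c_3n$, use Lemma~\ref{middle} with $h=t$, $v=2j$ and $\cG=\cL_0\sm\B$. Take $K\ge1/c_4$ large enough that $|\cL_j|\le e^{Kj}M$, and then $c_3\le c_2/2$. The hypotheses hold if $\beta_0$ is small, since $j$ is then large. These layers contribute at most $C\beta^{1+c}M$. By Lemma~\ref{remote}, the layers with $j>c_3n$ contribute at most $|\B|/n$. For small $\beta_0$ the total is at most $\gamma|\B|$.
\end{proof}

\head{Second phase: shifted families.}
Put $h(A)=\max_{0\le i\le n}w_A([i])$.

\begin{lemma}\label{height}
There is a constant $s_0$ such that, if $\F$ is shifted and $e(\F)\le n^{10}MD$, then all but $M/n$ members of $\F$ have $h(A)\ge t-s_0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{rough} we need only consider $h(A)=h=t-s-1$ with $s_0\le s\le cn$, for a small constant $c$. Put $u_0=s+1+3\log n$. It suffices to show that for each $m$, at most $e^{-u_0}M$ members of $\A=\F\cap\cS([m],h)$ have $h(A)=h$.

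If there are more, then $m$ is $u$-central for some $u$ with $u_0\le u=O(u_0)$, and one of these sets lies in $\A^u$. For this set $\iota(A,A)=h<t-s$, because $w_A([i])$ is largest at $i=m$. Lemma~\ref{core} gives $e(\F)\ge e^{-Cu}(n/u)^sMD$. This exceeds $n^{10}MD$: for $s\le\sqrt n$ because $s_0$ is large, and for $s>\sqrt n$ because $c$ is small.
\end{proof}

By Proposition~\ref{sph}(a), only $O(nM)$ members of $\K$ have $h(A)\ge t-s_0$. Since we may shift, Lemma~\ref{super} follows.

Call $\F$ {\em nearly optimal} if it satisfies the hypotheses of Theorem~\ref{stab}.

\begin{lemma}\label{removal}
A shifted, nearly optimal $\F$ can be made $t$-intersecting by deleting $o(M)$ members.
\end{lemma}

\begin{proof}
Let $t_0=\max\{t-s_0,0\}$. By Lemma~\ref{height}, all but $M/n$ members of $\F$ lie in some $\cS([i],t_0)$. Choose $m$ to maximize the size of $\cG=\F\cap\cS([m],t_0)$, and put $g=\max\{g_0,\log(M/|\cG|)\}$, where $g_0$ is a large constant. Then $g=O(\log n)$, and $m$ is $O(g)$-central. Lemma~\ref{middle} (with $K=1$), Corollary~\ref{rough} and Proposition~\ref{sph}(a) give
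\begin{equation}\label{tail}
|\{A\in\F:|w_A([m])-t|>v\}|\le(Ce^{-cv}+o(1))M\qquad\text{for }v\ge g/\alpha.
\end{equation}

Suppose $g>g_0$, and consider the members with $|w_A([m])-t|\le g/\alpha$. By Proposition~\ref{sph}(c), for a suitable $C'$ at most $e^{-g}M$ of them lie in a sphere $\cS([i],t_0)$ with $|i-m|>C'g$. By the choice of $m$, at most $(2C'g+1)e^{-g}M$ lie in such a sphere with $|i-m|\le C'g$. Together with \eqref{tail} this gives $|\F|<M/2$, which is false. So $g=g_0$.

Now let $u\to\infty$ so slowly that $e(\F)<e^{-Cu}MD$, with $C$ as in Lemma~\ref{core}. By that lemma with $s=0$, the union of the cores of the families $\F\cap\cS([m],h)$ with $|h-t|\le u$ is $t$-intersecting. By \eqref{tail} it omits only $o(M)$ members of $\F$.
\end{proof}

\head{Third phase: proof of Theorem~\ref{stab}.}
Put $\dist(\F)=\min_T|\F\sd\F_T|/M$. As in \cite{EKL,KL}, we find a gap in the possible values of $\dist$ and show that compressions cannot jump across it.

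\head{Claim 1.} There is a constant $\eta>0$ such that a nearly optimal $\F$ with $\dist(\F)\le\eta$ has $\dist(\F)=o(1)$.

\smallskip
For small $\eta$ the closest center $T$ is good, and Lemma~\ref{expand} applies to $\B=\F_T\sm\F$ with $\gamma=1/2$. Each member of $\F\sm(\F_T\cup[\B])$ has $\Omega(D)$ neighbors in $\F$, so $|\F\sm\F_T|\le|\B|/2+o(M)$. Since $|\F|\ge|\F_T|-o(M)$, it follows that $|\B|=o(M)$, and the claim holds.

\head{Claim 2.} Let $T$ be good and let $T'$ be a center with $|T\sd T'|\le2$. If $\F$ is nearly optimal and $|\F\sm(\F_T\cup\F_{T'})|=o(M)$, then $\dist(\F)=o(1)$.

\smallskip
We may assume that $\V=\F_T\sm\F_{T'}$ and $\V'=\F_{T'}\sm\F_T$ have size $\Omega(M)$. Their members have the forms $T\sd R$ and $T'\sd R'$, where $R,R'$ are $d$-sets avoiding $T\sd T'$, and two such sets conflict exactly when $R\cap R'=\emptyset$. So the conflict graph between $\V$ and $\V'$ is biregular, has $D_r|\V'|=\Omega(MD)$ edges, and is the product of two disjointness graphs. In the factor on $T\cap T'$ a disjoint pair leaves $t-1$ points uncovered, and in the other factor it leaves $t'-1$. Since $r=O(t-1)$, \eqref{eig} shows that the nontrivial normalized singular values are at most $1-c$.

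Let $\F$ have densities $\mu,\mu'$ in $\V,\V'$. The expander mixing lemma gives
\[
\mu\mu'\le(1-c)\sqrt{\mu\mu'(1-\mu)(1-\mu')}+o(1).
\]
Both $|\V|$ and $|\V'|$ are at most $M-|\F_T\cap\F_{T'}|$, so $\mu+\mu'\ge1-o(1)$. That is, $(1-\mu)(1-\mu')\le\mu\mu'+o(1)$. Hence $\mu\mu'=o(1)$, which proves the claim.

\medskip
Call $\F$ {\em far} if $\dist(\F)>\eta$. A far, nearly optimal family remains far under any sequence of shifts. Otherwise consider the first shift whose result is not far. By Claim 1 this result is within $o(M)$ of some $\F_T$. So the family just before it lies, up to $o(M)$ sets, in $\F_T\cup\F_{T'}$, where $T'$ is the image of $T$ under a transposition. This contradicts Claim 2.

Suppose Theorem~\ref{stab} fails. By Claim 1 there is a far, nearly optimal family. After shifting it, Lemma~\ref{removal} and Claim 1 give one that is $t$-intersecting. Let $\F$ be a largest far $t$-intersecting family; we may take it to be shifted. By Claim 1,
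\begin{equation}\label{larger}
\text{every $t$-intersecting $\F'$ with $|\F'|>|\F|$ has $\dist(\F')=o(1)$.}
\end{equation}
Let $r_0$ and $r_1$ be the least and greatest optimal values of $r$. We now use the pushing-pulling operations of Ahlswede and Khachatrian \cite{AK2}.

\head{Claim 3.} $\F$ is invariant under permutations of $[t+2r_0]$ and under permutations of $[n]\sm[t+2r_1]$.

\smallskip
Suppose $\F$ is invariant under permutations of $[a]$ but not of $[a+1]$, where $1\le a<t+2r_0$. Then $t\ge2$ and $a=O(t-1)$. Write $y=a+1$. For $Y\sub[n]\sm[y]$, the {\em orbit} of $Y$ is $\{A\in\K:A\sm[y]=Y\}$, and its {\em level} is $k-|Y|$. An orbit is {\em partial} if $\F$ contains some but not all of it. As $\F$ is shifted, it then contains exactly the members that avoid $y$.

Suppose a member of a partial orbit $Y$ of level $i$ conflicts with a member of an orbit $Z$, of level $j$, that meets $\F$. Then
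\begin{equation}\label{pp}
\text{$Z$ is partial,}\qquad i+j=a+t,\qquad Y\cap Z=\emptyset.
\end{equation}
Indeed, if $\F$ contained the orbit $Z$, then permuting $[y]$ would give a conflict in $\F$. So $Z$ is partial, and
\[
(i+j-a-1)_++|Y\cap Z|<t\le(i+j-a)_++|Y\cap Z|.
\]
Thus $i+j-a+|Y\cap Z|=t$, and two members of $\F$ from these orbits meet in exactly $t$ points. Shifting a point of $Y\cap Z$ to $y$ in one of them would give a conflict, so $Y\cap Z=\emptyset$.

Suppose some partial orbit has level $i$ with $j:=a+t-i\ne i$. By \eqref{pp} we may fill the partial orbits of level $i$ and empty those of level $j$, or the reverse. Let $\F$ have $n_i$ members in partial orbits of level $i$; filling these adds $n_i\,i/(y-i)$ sets. If $n_j=0$ we lose nothing by doing so. If $n_j>0$, then
\[
\frac{i}{y-i}\cdot\frac{j}{y-j}=\frac{i}{i-t+1}\cdot\frac{j}{j-t+1}\ge1+c.
\]
In both cases one of the operations gives a $t$-intersecting $\F'$ with $|\F'|-|\F|\ge c|\F'\sd\F|>0$. Since $|\F'|\le M$, we get $|\F'\sd\F|=o(M)$, contrary to \eqref{larger}.

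So $a=t+2r$ with $r<r_0$, and all partial orbits have level $t+r$ and $|Y|=d-r$. For $x>y$, form $\F^x$ by filling the partial orbits with $x\in Y$ and emptying the other partial orbits. It is $t$-intersecting by \eqref{pp}. Positivity of \eqref{sign} is equivalent to
\begin{equation}\label{med}
\frac{d-r}{n-y}>\frac{r+1}{y}.
\end{equation}
The left side is the probability that a random $x$ fills a given partial orbit, and the right side is the fraction of that orbit in $\F$. So $|\F^x|>|\F|$ for some $x$, and by \eqref{larger}, $|\F^x\sd\F_T|=o(M)$ for some good $T$. As $\F$ is far, $\A=\F\sm(\F^x\cup\F_T)$ has size $\Omega(M)$. Its members avoid both $x$ and $y$.

For $A\in\A$, replacing any of the $d-r$ points of $A\sm[y]$ by $y$ gives a member of $\F^x$. Each set arises in this way at most $n-y$ times, and $(d-r)/(n-y)>(d+1)/n$ by \eqref{med}. So for all but $o(M)$ sets $A\in\A$, one of these replacements lies in $\F_T$. Such an $A$ lies in $\cL_1$, and it follows also that $y\in T$.

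Suppose $x\notin T$. Then $x\notin A\sd T$, so a constant fraction of the neighbors in $\cL_0$ of each such $A$ avoid $x$. This gives $\Omega(MD)$ conflicting pairs, of which only $o(MD)$ involve $\F_T\sm\F^x$. But members of $\F^x$ that avoid $x$ belong to $\F$, a contradiction. So $x,y\in T$, and all but $o(M)$ members of $\A$ lie in $\F_{T\sm\{x,y\}}$. This contradicts Claim 2, and proves the first half of Claim 3.

The second half is the same argument applied to the family of complements, with the order of $[n]$ reversed and $t'$ in place of $t$. The estimate $a=O(t'-1)$ is now trivial, and Claims 1 and 2 are invariant under complementation. The constant fraction in the last paragraph is available on either side of a good center, since $r=O(t-1)$ and $d-r=O(t'-1)$ there. Nothing else depended on $k\le n/2$. This proves Claim 3.

\medskip
To finish, take $A\in\F$ and move its points as far right as possible within each of the two intervals in Claim 3. The new set $A'$ is in $\F$, so $h(A')\ge t$ by Frankl's lemma on shifted $t$-intersecting families \cite{Frankl}. On each of the two intervals, $w_{A'}([i])$ first falls and then rises, and it is nonpositive at $i=0$ and $i=n$. So it reaches $t$ at some $i\in[t+2r_0,t+2r_1]$, and by parity at an end of this range. Hence $\F\sub\F_{[t+2r_0]}\cup\F_{[t+2r_1]}$, and Claim 2 shows that $\F$ is not far. This contradiction completes the proof of Theorem~\ref{stab}, and so of Theorem~\ref{MT}.\qed

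\section{Counting}

It is shown in \cite{BDDLS} that almost all $t$-intersecting families have $t$ common points when $n$ is somewhat larger than $(t+1)(k-t+1)$. For $t=1$ and smaller $n$, see \cite{BGLW,Yang,Li}. The lemmas above give the corresponding statement when the optimal $r$ is arbitrary.

\begin{thm}
Assume \eqref{range}, and let $N$ be the number of optimal centers. Then $\K$ has $(N+o(1))2^M$ subfamilies that are $t$-intersecting, and all but $o(2^M)$ of them lie in an optimal Frankl family.
\end{thm}

\begin{proof}
Use the notation of Section~\ref{Setting}, with $\gamma=1/4$. By Lemma~\ref{cont} with $p=1$, there are $e^{o(M)}$ pairs $(\R,\cC)$. So all but $o(2^M)$ of the $t$-intersecting families $\I$ have $|\cC|\ge(1-o(1))M$. For these, Theorem~\ref{stab} gives $T\in\T$ with $|\cC\sm\F_T|=o(M)$, and there are $e^{o(M)}$ possibilities for $T$ and $\A=\I\sm\F_T$.

If $\A\ne\emptyset$, take a certificate in $\A$ with $\A\sub[\B]$. The families with $b>\beta_0M$ number at most $e^{o(M)}2^{(1-\beta_0)M}$. Each of the others lies in $(\F_T\sm\B)\cup[\B]$. By Lemma~\ref{expand} and \eqref{bsize}, they number at most
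\[
2^n\sum_{s\ge1}2^{ns}\,2^{M-Ds/4}=o(2^M).
\]
By Proposition~\ref{good}(b),(c), only $o(2^M)$ families lie in a good but nonoptimal Frankl family, or in two optimal ones. The theorem follows.
\end{proof}

\end{document}
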